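# Exact Quasiparticle Density of States and Magnetic Oscillations in the Mixed State at Large Landau Level Index

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Bogoliubov–de Gennes equations of a two-dimensional Abrikosov lattice in the limit where the Landau level index $n$ at the Fermi energy is large and the level width, proportional to $\Delta n^{-1/4}$, is an arbitrary multiple of the level separation. At each wavevector the spectrum is periodic in energy and is fixed by a single SU(2) matrix. When the Fermi surface has a weak generic warping, the density of states is a quotient of Jacobi theta functions. It is gapless at every field and evolves from a Rayleigh line shape into a comb with half the cyclotron period. We also obtain every de Haas–van Alphen harmonic at every temperature. At zero temperature the damping is not exponential, and the fundamental tends to $8/9$ of the Maki–Stephen value at strong pairing. The vortex lattice is perfectly periodic throughout, and no average over field is taken. For an exactly circular Fermi surface we prove the periodicity and the weak-pairing damping law, and reduce the remaining results to a central limit theorem which is left open.

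## I. Introduction

De Haas–van Alphen (dHvA) oscillations persist in the mixed state of many type-II superconductors, as was first seen in NbSe$_2$ [1]. Their extra damping carries information about the quasiparticles of the vortex lattice. Extracting that information requires a line shape for the Landau levels. This is hard to calculate because the pair potential mixes many levels, through matrix elements which vary irregularly with level index and wavevector.

Maki [2] and Stephen [3] averaged over vortex positions and obtained a damping factor $e^{-\gamma}$, where

$$\gamma=\frac{\pi^{3/2}\Delta^2}{(\hbar\omega_c)^2\sqrt n}\tag{1}$$

and $\Delta$ is the root-mean-square pair potential. Norman, MacDonald and Akera (NMA) [4] retained the lattice. They found a level width proportional to $\Delta n^{-1/4}$, fitted its coefficient numerically, and proposed a damping exponent linear in this width. They also found a crossover toward vortex core bands once the width approaches $\hbar\omega_c$.

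Later work on the periodic lattice has been numerical or perturbative. It includes the diagonal approximation [5] and its corrections [6], expansions of the free energy [8,10], three-dimensional calculations [9], and studies of band topology [11]. Norman and MacDonald [7] examined a model with constant pairing matrix elements, and observed numerically that every level of the true lattice splits in two. Zhuravlev and Maniv [10] showed that the quartic term of the free energy has both periodic and erratic parts. To our knowledge the density of states has not been obtained analytically when the width is comparable to the separation.

In this paper we obtain it for all $\gamma$ in the limit $n\to\infty$. With $\hbar\omega_c=k_B=1$ and $n_\mu=\mu-1/2$, the quasiparticle density of states relative to its zero-field normal value is

$$\boxed{\ \mathcal N(E)=\frac{e^{\gamma/2}}{2}\,\sin(2\pi E)\,\frac{\vartheta_1'(0)\,\vartheta_1(2\pi E)}{\vartheta_4\big(\pi(E+n_\mu)\big)\,\vartheta_4\big(\pi(E-n_\mu)\big)}\ }\tag{2}$$

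where the theta functions have nome $e^{-\gamma}$. The corresponding dHvA amplitudes are given in Eq. (26). Both formulas are proved for a Fermi surface with a generic warping, whose relative size tends to zero and need only be large compared with $1/n$.

Several of our tools come from elsewhere. A random walk of the electron–hole pseudospin was used by Kurilovich, Raines and Glazman [12] for a disordered quantum Hall edge, and the spectrum of its generator is known [13]. The subdivision argument of Section IV B is standard in rough path theory [14]. The use of random phases in Section IV C goes back to Salem and Zygmund [15].

Section II defines the model. Section III reduces it to a spin precessing along one cyclotron orbit, and Section IV determines the statistics of the precession. The density of states is derived in Section V and the dHvA amplitudes in Section VI. Section VII is a summary.

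## II. Bogoliubov–de Gennes Equations in the Abrikosov Lattice State

We use the Landau level representation of Ref. [4]. The flux density is uniform, and Zeeman coupling and the pairing cut-off are omitted. The pair potential is Abrikosov's solution with prescribed $\Delta$. The primitive vectors are $(0,a_y)$ and $(a_x,-a_y/2)$ with $a_xa_y=\pi\ell^2$, which includes the triangular and square lattices. After a sign $(-1)^N$ is absorbed into the electron amplitudes, the secular matrix is

$$H(\vec k)=\begin{pmatrix}\xi+\hat h&F\\F^\dagger&-\xi-\hat h^*\end{pmatrix},\qquad F_{NM}=\frac{\Delta}{\sqrt2}\left[\binom{N+M}{N}2^{-N-M}\right]^{1/2}\chi_{N+M}(\vec k),\tag{3}$$

where $\xi_N=N-n_\mu$. Here $\chi_j=\mathcal Z\varphi_j$, with $\varphi_j$ the normalized Hermite functions and

$$\mathcal Z\phi(\vec k)=\sqrt d\sum_{t\in\mathbb Z}e^{-i\pi t^2/2}\,e^{ik_1dt}\,\phi(k_2+dt),\qquad d=\sqrt2\,a_x/\ell,\quad (k_1,k_2)=\sqrt2\,\ell\,\vec k .$$

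Angular brackets denote the average over $0\le k_1<2\pi/d$ and $0\le k_2<d$. Then $\langle\chi_j\chi_{j'}^*\rangle=\delta_{jj'}$ and $\langle\sum_M|F_{NM}|^2\rangle=\Delta^2$. Since $F$ is the restriction to one wavevector of multiplication by the bounded pair potential, $\|F\|\le C\Delta$.

We write $n_\mu=n+x$ with $n$ an integer and $|x|\le1$, and let $n\to\infty$ at fixed $\gamma$. We set $R=\sqrt{2n}$, so that $\Delta^2/R$ is a constant times $\gamma$. The letters $C$ and $c$ denote positive constants independent of $n$, $x$ and $\vec k$.

The term $\hat h$ describes the warping. It adds $h(\theta)=\sum_lh_le^{il\theta}$ to the band energy, where $\theta$ is the direction of the kinetic momentum, and its matrix elements are $\hat h_{NN'}=h_{N-N'}$. We put $h=\Phi'/2$, with $\Phi$ real and of period $\pi$. This preserves inversion symmetry and magnetic translations. We call $\Phi$ *admissible* if $|\Phi'|,|\Phi''|\le n^{1/4}$. The circular Fermi surface of NMA is the case $\Phi=0$.

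By a *generic warping* we mean

$$\Phi=A_n\Phi_0,\qquad \Phi_0(\theta)=\sum_{l\ge0}\frac{a_l\cos2l\theta+a_l'\sin2l\theta}{(1+l)^4},\tag{4}$$

where the $a_l,a_l'$ are independent standard Gaussians. The amplitude $A_n$ tends to infinity, as slowly as one likes, with $A_n=o(n^{1/4})$. Almost every such warping is admissible for large $n$. The shape $\Phi_0$ is drawn once, and limits for generic warping hold in probability with respect to it.

We need two properties of the transform of a coherent state,

$$\psi(z)=\mathcal Z|z\rangle=\sum_j\chi_j\,e^{-|z|^2/2}z^j/\sqrt{j!}.$$

First, the wavefunction of $|z\rangle$ has a Gaussian modulus of fixed width, so $|\psi|\le C$. Parseval's identity on the circle $|z|^2=j$ then gives $|\chi_j|\le C(1+j)^{1/4}$.

Second, Poisson summation gives

$$\mathcal Z\phi\,(\mathcal Z\phi')^*=\sum_{u,v\in\mathbb Z}e^{-i\pi u^2/2}e^{i(k_1du+k_2\kappa)}\int\phi(y+du)\,\phi'(y)^*e^{-i\kappa y}dy,\qquad\kappa=\frac{\pi(u+2v)}{d}.$$

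Up to a phase, the integral is a matrix element of the displacement operator with argument $\eta=-(du+i\kappa)/\sqrt2$. These $\eta$ form a fixed lattice $\Lambda$. For coherent states we obtain

$$\psi(z)\psi(z')^*=\sum_{\eta\in\Lambda}e_\eta(\vec k)\,\exp\Big\{-\tfrac12|z-z'+\eta|^2+i\,\mathrm{Im}\big[z'^*z+\eta(z+z')^*\big]\Big\},\tag{5}$$

where the $e_\eta$ are orthonormal and $e_0=1$.

## III. Reduction to a Cyclotron Orbit

Let $\tau_z$ and $\tau_\pm$ be Nambu matrices. Define $U=U(2\pi)\in\mathrm{SU}(2)$ by

$$i\partial_\theta U=(\zeta\tau_++\zeta^*\tau_-)U,\qquad U(0)=1,\qquad \zeta(\theta)=\Delta\,\psi(Re^{i\theta})\,e^{i\Phi(\theta)-2in_\mu\theta},\tag{6}$$

and define $\alpha(\vec k)\in[0,\pi]$ by $2\cos\alpha=\mathrm{tr}(e^{2\pi in_\mu\tau_z}U)$.

**Result A.** *For admissible $\Phi$, including $\Phi=0$, and any continuous, exponentially decaying $g$,*

$$\mathrm{Tr}\,g(H)-\sum_{m\in\mathbb Z}\sum_\pm g\!\left(m\pm\frac{\alpha}{2\pi}\right)\to0\tag{7}$$

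*uniformly in $\vec k$ and $x$. For $y\ge1$, $H$ has at most $Cy$ eigenvalues in $[-y,y]$.*

To prove this we extend $H$ by uncoupled levels $N<0$, which have $|E|\ge n$. We compare it with the operator $H^0$ in which $\hat h_{NN'}=h_{N-N'}$ for all integers $N,N'$, and $F$ is replaced by

$$F^0_{NM}=\Delta\,\chi_j\sqrt{p_j},\qquad j=N+M,\qquad p_j=e^{-2n}(2n)^j/j!\,,$$

with $F^0_{NM}=0$ for $j<0$. In terms of $u(\theta)=\sum u_Ne^{i(N-n)\theta}$ and $v(\theta)=\sum v_Me^{-i(M-n)\theta}$,

$$H^0=-i\partial_\theta+(h-x)\tau_z+f\tau_++f^*\tau_-,\qquad f(\theta)=\Delta\,e^{-2in\theta}\psi(Re^{i\theta}).$$

Factoring $e^{iE\theta-i\tau_z(\Phi/2-x\theta)}$ out of an eigenfunction gives Eq. (6). The periodic boundary condition then shows that the spectrum of $H^0$ is exactly $\mathbb Z\pm\alpha/2\pi$.

Both operators have the form $\Xi\tau_z+V$, with $\Xi=N-n$ and $\|V\|\le Cn^{1/4}$. Let $G=(iy-H)^{-1}$ and $W=1+|\Xi|$. The identity $\Xi\tau_zG=HG-VG$ gives $\|WG\|,\|GW\|\le Cn^{1/4}/y$ for $1\le y\le n^{1/4}$. The same holds for $G^0$, and so

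$$\|G-G^0\|\le C\,n^{1/2}y^{-2}\,\|W^{-1}(H-H^0)W^{-1}\|.\tag{8}$$

Put $s=N-n$, $s'=M-n$ and $L=n^{2/5}$. There are four contributions to the last norm.

1. The two warping terms differ only where an index is negative. This contributes at most $Cn^{1/4}/n$.
2. The block of $F-F^0$ with $|s|,|s'|>L$ contributes at most $Cn^{1/4}/L^2$.
3. For $|s|\le L$ and $|s'|>\sqrt n\ln n$, the binomial and Poisson weights are below $Ce^{-c\min(s'^2/n,|s'|)}$. Since $|\chi_j|\le C(1+j)^{1/4}$, this contribution is smaller than any power of $1/n$.
4. For $|s|\le L$ and $|s'|\le\sqrt n\ln n$, write $P_N=e^{-n}n^N/N!$. Stirling's formula gives

$$\left(\frac{F_{NM}}{F^0_{NM}}\right)^2=\frac{P_NP_M}{2p_j^2}=\exp\left[\frac{ss'}{n}+O\!\left(\frac{(1+|s|+|s'|)\ln^2n}{n}\right)\right].$$

In the fourth case the weighted entries are therefore at most $C|F^0_{NM}|\ln^2n/n$. Since $\sum_M|F^0_{NM}|^2\le C\Delta^2$, their Hilbert–Schmidt norm is at most $Cn^{1/4}L^{1/2}\ln^2n/n$. The entries with $s$ and $s'$ exchanged are treated identically. Altogether,

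$$\|G-G^0\|\le C\,y^{-2}\,n^{-1/20}\ln^2n .\tag{9}$$

Each eigenvalue of $H$ in $[-y,y]$ gives a singular value of $G$ of at least $1/(\sqrt2y)$. By Eq. (9), for large $n$, $G^0$ has at least as many singular values above $1/2y$, and it has only $O(y)$ of these. For $y>n^{1/4}$ the counting bound follows directly from the bound on $V$.

Finally, a compactly supported $g$ can be approximated uniformly by polynomials in $(\pm i-E)^{-1}$, so Eq. (9) gives $\|g(H)-g(H^0)\|\to0$. This difference has bounded rank, and hence its trace tends to zero. The counting bound controls the tails of a general $g$, which proves Result A.

The spectrum thus retains the period $\hbar\omega_c$ for every fixed $\gamma$, however large. At large $n$, vortex core bands do not set in when the width reaches the level separation.

## IV. Statistics of the Precession

Let $\mathcal P_\epsilon$ be the division of $[0,2\pi]$ into equal arcs of length $\epsilon=2^{-m}\pi$, with $m\ge1$. For an arc $I$ define

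$$Y_I=\int_I\zeta\,d\theta,\qquad Z_I=\iint_{\theta>\theta',\ \theta,\theta'\in I}\zeta(\theta)\zeta(\theta')^*\,d\theta\,d\theta',$$

so that $|Y_I|^2=2\,\mathrm{Re}\,Z_I$. Parts A and B hold for every admissible $\Phi$, and the constants in Eqs. (10), (11) and (16) are independent of $\gamma$.

### A. Moments on short arcs

We show that

$$\sum_{I\in\mathcal P_\epsilon}\langle|Z_I|^2\rangle\le C\gamma^2\epsilon,\tag{10}$$

and that for any union $J$ of arcs of $\mathcal P_\epsilon$,

$$\limsup_{n\to\infty}\Big\langle\Big|\sum_{I\subset J}Z_I-\frac{\gamma|J|}{2\pi}\Big|^2\Big\rangle\le C\gamma^2\epsilon .\tag{11}$$

Put $\theta=\phi+\delta$, $\theta'=\phi-\delta$ and $\eta=-i|\eta|e^{i\phi_\eta}$, and let $K=R|\eta|$. By Eq. (5), the coefficient of $e_\eta$ in $Z_I$ is

$$Z_I(\eta)=2\Delta^2\int_0^{\epsilon/2}d\delta\;e^{-(2R\sin\delta-|\eta|)^2/2}\,e^{iR^2\sin2\delta-4in_\mu\delta}\int d\phi\;B\,e^{i\Psi}.\tag{12}$$

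The inner integral runs over a subinterval of $I$, and

$$B=e^{-4K\sin\delta\,\sin^2[(\phi-\phi_\eta)/2]},\qquad\Psi=-2K\cos\delta\cos(\phi-\phi_\eta)+\Phi(\phi+\delta)-\Phi(\phi-\delta).$$

The amplitude satisfies $0<B\le1$ and has total variation at most 2.

For $\eta=0$, Eq. (12) gives $|\langle Z_I\rangle|\le C\gamma\epsilon$. At fixed $\epsilon$ the integral concentrates at $\delta\sim1/R$, where all the phases tend to zero, so $\langle Z_I\rangle\to\gamma\epsilon/2\pi$.

For $\eta\ne0$ we have $n^{1/4}\le C\sqrt K$. Let $\rho$ be the angular distance from $\phi$ to the nearer of $\phi_\eta$ and $\phi_\eta+\pi$. Where $\rho\ge CK^{-1/2}$, we have $|\Psi'|\ge cK\rho$ and $|\Psi''|\le CK$. We integrate by parts there and bound the rest of the integral by its length. The inner integral is then at most $Cm_I$, where

$$m_I=\min\{\epsilon,\ K^{-1/2},\ (K\rho_I)^{-1}\},\qquad\rho_I=\min_I\rho .$$

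Performing the $\delta$ integral gives

$$|Z_I(\eta)|\le C\gamma\,m_I\,e^{-(|\eta|-R\epsilon)_+^2/4}.\tag{13}$$

The distances $\rho_I$ increase in steps of $\epsilon$ on either side of the two stationary points. Therefore

$$\sum_Im_I^2\le C/K,\qquad\sum_Im_I\le CK^{-1/2}+C_\epsilon/K.\tag{14}$$

We also have

$$\sum_{\eta\neq0}\frac{e^{-(|\eta|-R\epsilon)_+^2/2}}{R|\eta|}\le C\left(\epsilon+\frac1R\right),$$

while the same sum with $(R|\eta|)^2$ in the denominator is $O(R^{-2}\ln R)$. Parseval's identity now gives Eq. (11), and gives Eq. (10) for $\epsilon\ge1/R$. For $\epsilon<1/R$, Eq. (10) follows from $|Z_I|\le C\Delta^2\epsilon^2\le C\gamma\epsilon$.

### B. From arc integrals to the precession matrix

**Result B.** *Suppose that for every $\epsilon$ the variables $\{Y_I\}_{I\in\mathcal P_\epsilon}$, with $\vec k$ uniformly distributed, converge in law to independent circular complex Gaussians of variance $\gamma\epsilon/\pi$. Then*

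$$\left\langle\frac{\sin(p+1)\alpha}{\sin\alpha}\right\rangle\to\kappa_p\equiv\sum_{\substack{l+m=p\\ l,m\ge0}}e^{-\gamma(2lm+l+m)}\,e^{2\pi i(l-m)n_\mu}.\tag{15}$$

Define $M_I=\exp[-i(Y_I\tau_++Y_I^*\tau_-)-i\,\mathrm{Im}Z_I\,\tau_z]$. Its expansion is

$$M_I=1-i(Y_I\tau_++Y_I^*\tau_-)-\mathrm{diag}(Z_I,Z_I^*)+O(|Z_I|^{3/2}).$$

If $I$ consists of an earlier half 1 and a later half 2, then $Y_I=Y_1+Y_2$ and $Z_I=Z_1+Z_2+Y_2Y_1^*$. It follows that

$$\|M_I-M_2M_1\|\le C(|Z_1|^{3/2}+|Z_2|^{3/2}).$$

For large $Z_1$ or $Z_2$ this bound is trivial by unitarity.

At fixed $n$, the ordered product of the $M_I$ tends to $U$ as the arcs shrink. Since all factors are unitary, the errors of successive halvings add. Hölder's inequality and Eq. (10) give $\sum_I\langle|Z_I|^{3/2}\rangle\le C\gamma^{3/2}\epsilon^{1/2}$. Summing the geometric series, we obtain uniformly in $n$

$$\Big\langle\Big\|U-\prod_{I\in\mathcal P_\epsilon}M_I\Big\|\Big\rangle\le C\gamma^{3/2}\epsilon^{1/2}.\tag{16}$$

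Now subdivide $I$ into ordered arcs $i$ of length $\epsilon'$. Then $Z_I=\sum_{i>i'}Y_iY_{i'}^*+\sum_iZ_i$. By Eq. (11), the imaginary part of the last sum has limiting mean square $O(\epsilon')$. Letting $n\to\infty$ and then $\epsilon'\to0$ shows that the pairs $(Y_I,\mathrm{Im}Z_I)$ converge jointly to the increments and signed areas of a planar Brownian motion.

These limits are independent for different arcs. They scale as $\epsilon^{1/2}$ and $\epsilon$ respectively, and $Y_I$, $Y_I^2$ and $\mathrm{Im}Z_I$ have zero mean. In the representation of spin $p/2$ we replace $\tau_\pm$ by $S_\pm$ and $\tau_z$ by $2S_z$. The limiting mean of $M_I$ is then

$$1-\frac{\gamma\epsilon}{\pi}(\vec S^2-S_z^2)+O(\epsilon^{3/2}).$$

Multiplying $2\pi/\epsilon$ such factors and using Eq. (16), we find that the mean of $U$ in this representation tends to $\exp[-2\gamma(\vec S^2-S_z^2)]$. We multiply by $e^{4\pi in_\mu S_z}$ and take the trace, with $S_z=(l-m)/2$. This gives Eq. (15).

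### C. Gaussian statistics for a generic warping

**Result C.** *For a generic warping the hypothesis of Result B, and hence Eq. (15), holds in probability.*

Let $t(\theta)$ be a complex step function which is constant on the arcs of some $\mathcal P_{\epsilon_0}$, and put

$$\Gamma=\Big\langle\exp\Big(i\,\mathrm{Re}\!\int t^*\zeta\,d\theta\Big)\Big\rangle,\qquad\Sigma=\frac\gamma\pi\int|t|^2d\theta .$$

We show that $\mathbb E\,\Gamma\to e^{-\Sigma/4}$ and $\mathbb E|\Gamma|^2\to e^{-\Sigma/2}$, where $\mathbb E$ is the expectation over $\Phi_0$.

Take $\epsilon\ll\epsilon_0$. For each arc $I\subset[0,\pi]$ choose a smooth $\pi$-periodic function $\beta_I$, supported on $I$ and $I+\pi$, which equals 1 except within $\epsilon^2$ of their ends. Smooth $\pi$-periodic functions belong to the Cameron–Martin space of the ensemble (4). Orthogonal projection onto the span of the $\beta_I$ therefore gives

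$$\Phi_0=\tilde\Phi_0+\sum_Ib_I\beta_I,$$

where $(b_I)$ is a nondegenerate Gaussian vector independent of $\tilde\Phi_0$. We condition on $\tilde\Phi_0$, mark quantities computed from it by a tilde, and put

$$X_I=t_I^*\tilde Y_I+t^*_{I+\pi}\tilde Y_{I+\pi}.$$

The difference between $\int t^*\zeta$ and $\sum_Ie^{iA_nb_I}X_I$ is the integral of $f$, times a bounded function independent of $\vec k$, over a set of measure $O(\epsilon)$. The $\eta=0$ term of Eq. (5) gives

$$|\langle f(\theta)f(\theta')^*\rangle|=\Delta^2e^{-2R^2\sin^2[(\theta-\theta')/2]}.\tag{17}$$

The integral of this over $\theta'$ is bounded, so the difference has mean square $O(\epsilon)$.

As $A_n\to\infty$, the phases $A_nb_I$ modulo $2\pi$ converge in total variation to independent uniform variables. Up to errors $O(\epsilon^{1/2})+o(1)$, the conditional means of $\Gamma$ and $|\Gamma|^2$ are thus the wavevector averages of

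$$\prod_IJ_0\big(|X_I(\vec k)|\big)\qquad\text{and}\qquad\prod_IJ_0\big(|X_I(\vec k)-X_I(\vec k')|\big).$$

The Bessel function satisfies $|J_0(s)-e^{-s^2/4}|\le Cs^4$, and $\sum_I\langle|X_I|^4\rangle=O(\epsilon)$ by Eq. (10). It remains to evaluate the quadratic sums in the exponents. These contain three kinds of term.

1. The diagonal terms give $\sum_{I\in\mathcal P_\epsilon}|t_I|^2|\tilde Y_I|^2$. By Eq. (11) this differs from $\Sigma$ by a quantity of limiting mean square $O(\epsilon)$.

2. The antipodal terms are multiples of $\tilde Y_I\tilde Y^*_{I+\pi}$. By Eq. (5), their Fourier coefficients decay as a Gaussian of the distance from $-\eta$ to the set $\{R(e^{i\theta}+e^{i\theta'}):\theta,\theta'\in I\}$. For nonadjacent arcs these sets are at least $cR\epsilon$ apart, so the corresponding terms are asymptotically orthogonal. The limiting mean square of their sum is at most $C\sum_I\langle|\tilde Y_I|^4\rangle=O(\epsilon)$.

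3. The mixed term $\sum_IX_I(\vec k)X_I(\vec k')^*$ has mean square $\sum_{I,I'}|\langle X_IX_{I'}^*\rangle|^2$. By Eq. (17), the terms with $I\ne I'$ vanish in the limit and those with $I=I'$ are $O(\epsilon^2)$. The total is $O(\epsilon)$.

Letting $n\to\infty$ and then $\epsilon\to0$ gives the two stated limits. Hence $\Gamma\to e^{-\Sigma/4}$ in probability, and this is the required Gaussian characteristic function.

The $Y_I$ have bounded second moments, so a countable dense set of functions $t$ suffices to establish convergence in law. Every subsequence of $n$ therefore has a further subsequence along which Result B applies almost surely. This proves Result C.

## V. Flux Lattice Density of States

The functions in Eq. (15) are the characters of SU(2), and they determine the distribution of $\alpha$. Its limiting density on $[0,\pi]$ is $(2/\pi)\sin\alpha\sum_p\kappa_p\sin(p+1)\alpha$. Results A and C then give, for a generic warping,

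$$\tfrac12\langle\mathrm{Tr}\,g(H)\rangle\to\int g(E)\,\mathcal N(E)\,dE,$$

with

$$\mathcal N(E)=2\sin2\pi E\sum_{l,m\ge0}e^{-\gamma(2lm+l+m)}\cos[2\pi(l-m)n_\mu]\,\sin[2\pi(l+m+1)E].\tag{18}$$

This series can be summed by Kronecker's identity [16]. With $(a)=\prod_{i\ge0}(1-aQ^i)$ and $|Q|<|a|,|b|<1$, it states that

$$\Big(\sum_{l,m\ge0}-\sum_{l,m<0}\Big)Q^{lm}a^lb^m=\frac{(Q)^2\,(ab)\,(Q/ab)}{(a)\,(Q/a)\,(b)\,(Q/b)}.$$

Take $q=e^{-\gamma}$, $Q=q^2$, $a=qe^{2\pi i(E+n_\mu)}$ and $b=qe^{2\pi i(E-n_\mu)}$. The substitution $(l,m)\to(-1-l,-1-m)$ leaves $2lm+l+m$ unchanged. It shows that $e^{2\pi iE}$ times the left side is $2i$ times the sum in Eq. (18). Consequently

$$\mathcal N(E)=2\sin^2(2\pi E)\prod_{m\ge1}\frac{(1-q^{2m})^2\,|1-q^{2m}e^{4\pi iE}|^2}{|1-q^{2m-1}e^{2\pi i(E+n_\mu)}|^2\,|1-q^{2m-1}e^{2\pi i(E-n_\mu)}|^2}.\tag{19}$$

The product formulas for $\vartheta_1$ and $\vartheta_4$ turn this into Eq. (2).

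Equation (19) is positive except for double zeros at integer and half-integer $E$. The limiting spectrum is therefore gapless at every field, with $\mathcal N\propto E^2$ at low energy. The zeros at integer $E$ split every level, in agreement with the numerical observation of Ref. [7].

For weak pairing, let $\sigma^2=\gamma/2\pi^2=\Delta^2/(2\sqrt{\pi n})$. For $|E|,|x|\le1/4$, Jacobi's imaginary transformation gives

$$\mathcal N(E)=e^{\gamma/2}\,\frac{\sin2\pi E}{2\pi\sigma^2}\,\frac{\sinh(E/\sigma^2)\,e^{-(E^2-x^2)/\sigma^2}}{\cosh(E/\sigma^2)+\cosh(x/\sigma^2)}\,\big[1+O(e^{-\pi^2/\gamma})\big].\tag{20}$$

At $x=0$ and $\sigma^2\ll|E|\ll1$ this is the Rayleigh law $|E|\sigma^{-2}e^{-E^2/\sigma^2}$. The standard deviation of the positive energies is therefore

$$\sqrt{1-\pi/4}\;\sigma=0.246\,\Delta\,n^{-1/4}.\tag{21}$$

This fixes the coefficient in the NMA scaling law. In their notation, for the triangular lattice, Eq. (21) becomes $0.148\,\lambda\Delta_0n^{-1/4}$ if we include the weight 1.55 that their cut-off assigns to the Fermi level. Their fitted coefficient, obtained for a circular Fermi surface, is 0.15.

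For $x\neq0$ the diagonal approximation has a hard gap $|x|$. Equation (20) shows that level mixing fills this gap, with a weight near $E=0$ proportional to $e^{-|x|(1-|x|)/\sigma^2}$.

For strong pairing,

$$\mathcal N(E)=2\sin^2(2\pi E)\,\big[1+4e^{-\gamma}\cos2\pi E\,\cos2\pi n_\mu+O(e^{-2\gamma})\big].\tag{22}$$

The oscillation in field dies out, but the density of states remains fully modulated in energy, with period $\hbar\omega_c/2$. The leading term corresponds to the uniform measure on SU(2), as appropriate to symmetry class C [17].

## VI. de Haas–van Alphen Oscillations

At fixed $\Delta$, the grand potential per Landau orbital is

$$\Omega_T=\big\langle\mathrm{Tr}\,\xi-T\,\mathrm{Tr}\ln2\cosh(H/2T)\big\rangle .$$

It contains a divergent smooth background. Two quantities converge when a cut-off on the Landau index is removed, and they determine $\Omega_T$ up to a quadratic polynomial in $x$. The first is

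$$\partial_x^3\Omega_{T'}=-2T'\sum_\omega\big\langle\mathrm{Tr}[(i\omega-H)^{-1}\tau_z]^3\big\rangle,$$

where $\omega$ runs over fermionic Matsubara frequencies. The second is

$$\Omega_T-\Omega_{T'}=\langle\mathrm{Tr}\,(g_T-g_{T'})(H)\rangle,\qquad g_T(E)=-T\ln(1+e^{-|E|/T}),\quad g_0=0.$$

For $T'\ge1$, the counting bound of Result A shows that each trace in the first expression is at most $C/\omega^2$. Hence $\Omega_{T'}$ is within $C/T'$ of a quadratic polynomial on $|x|\le1$. We apply Eq. (7) and Poisson summation to the second expression, and then let $T'\to\infty$. For every admissible $\Phi$ and every $T\ge0$, this gives

$$\Omega_T=\text{(quadratic in }x)+\frac1{\pi^2}\sum_{p\ge1}w_p\,\langle\cos p\alpha\rangle+o(1),\tag{23}$$

where

$$w_p=\frac{2\pi^2T}{p\,\sinh(2\pi^2pT)},\qquad w_p\big|_{T=0}=\frac1{p^2}.\tag{24}$$

For a generic warping, Eq. (15) gives $2\langle\cos p\alpha\rangle\to\kappa_p-\kappa_{p-2}$, with $\kappa_{-1}=0$. The convergence is uniform in $x$, because the eigenvalues of $H^0$ move at no more than unit speed. Collecting the terms with $|l-m|=r$, we find that the oscillatory part tends to

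$$\Omega_{\rm osc}=\frac1{\pi^2}\sum_{r\ge1}w_r\,D_r\cos2\pi rn_\mu,\tag{25}$$

$$\boxed{\ D_r=e^{-r\gamma}\sum_{m\ge0}e^{-2\gamma m(m+r+1)}\,\frac{w_{r+2m}-w_{r+2m+2}}{w_r}\ }\tag{26}$$

At $\gamma=0$ the sum telescopes to 1, which is the Lifshitz–Kosevich result. Thus $D_r$ is the extra damping of the $r$th harmonic, in the magnetization as well as in $\Omega$.

The fractions in Eq. (26) are positive and sum to one. Therefore $D_r$ decreases monotonically with $\gamma$, and

$$\Big(1-\frac{w_{r+2}}{w_r}\Big)e^{-r\gamma}\le D_r\le e^{-r\gamma}.\tag{27}$$

At fixed $\Delta$ there is no sign reversal, and no erratic component survives in the limit. The Maki–Stephen factor is recovered at high temperature, with a relative error below $e^{-4\pi^2T}$. At lower temperatures the fundamental also contains the thermal factors $w_3,w_5,\dots$, which correspond to three, five, and higher odd multiples of the cyclotron mass.

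At $T=0$ the weights for $r=1$ are $(2m+1)^{-2}-(2m+3)^{-2}$, which behave as $1/2m^3$ at large $m$. It follows that

$$D_1=1-\frac\gamma2\ln\frac1\gamma+O(\gamma)\quad(\gamma\to0),\qquad D_1\sim\frac89\,e^{-\gamma}\quad(\gamma\to\infty).\tag{28}$$

The damping exponent of the fundamental is therefore not linear in $\Delta$. The NMA width instead controls the high harmonics. When $\gamma\to0$ at fixed $r\sigma$ and $T=0$, Eq. (26) becomes

$$D_r\to\int_1^\infty u^{-2}\,e^{-\pi^2r^2\sigma^2(u-1)}\,du .\tag{29}$$

The two scaling laws of Refs. [2,3] and Ref. [4] thus describe different limits of Eq. (26).

The first formula in Eq. (28) also holds for the exactly circular Fermi surface. There we define $D_1$ from the $\cos2\pi x$ coefficient, over $|x|\le1/2$, of the sum in Eq. (23). Let $Y=\int_0^{2\pi}\zeta\,d\theta$ and $a=2\pi|x|$. Section IV A gives $\langle|Y|^2\rangle\to2\gamma$ and $\langle|Y|^4\rangle\le C\gamma^2$.

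Equations (10) and (16), with $\epsilon=\pi/2$, show that $U=\exp[-i(Y\tau_++Y^*\tau_-)]$ up to a mean error $O(\gamma)$. With the same error in $\alpha$, we then have $\cos\alpha=\cos a\cos|Y|$. At $T=0$ the oscillatory term of Eq. (23) is $\langle1/6-\alpha/2\pi+\alpha^2/4\pi^2\rangle$, so its change from the normal state is

$$-\frac1{2\pi}\Big\langle\sqrt{a^2+|Y|^2}-a\Big\rangle+O(\gamma).$$

In the limit, the average is $O(\sqrt\gamma)$ for $a<\sqrt\gamma$ and equals $\gamma/a+O(\gamma^2/a^3)$ for $a>\sqrt\gamma$. Integrating against $\cos2\pi x$ and dividing by the normal-state value $1/2\pi^2$ gives the stated formula.

## VII. Summary

At large Landau level index, the quasiparticle bands of the Abrikosov lattice are the eigenphases of a spin carried around a cyclotron orbit. For a generic weak warping of the Fermi surface, the spin performs Brownian motion. This yields the full line shape, Eq. (2), and all dHvA harmonics at all temperatures, Eq. (26), for any ratio of level width to level separation.

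For an exactly circular Fermi surface we have proved the periodicity of the spectrum and the weak-pairing law in Eq. (28). Equations (2) and (26) would follow there as well if the arc integrals $Y_I$ were asymptotically Gaussian. The agreement of Eq. (21) with the NMA fit suggests that they are, but we have not proved it. We have also not treated warping of order one, three dimensions, or the self-consistent variation of $\Delta$ within a dHvA period.
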